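# The first variation of functional Wulff shapes under arbitrary perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the right derivative at $t=0$ of $\int e^{-(u^*+t\zeta)^*}$ for every convex $u$ with $0<\int e^{-u}<\infty$ and every function $\zeta$, and we determine exactly when the two-sided derivative exists. This removes the compactness and recession hypotheses from Ulivelli's functional Aleksandrov lemma and settles the general case left open by Falah and Rotem. The theorem also holds with the weights $|x|^{q-n}$. When the origin lies on the boundary of the domain and $n\ge2$, the sharp threshold is $q>1$. We also treat general weights, answering a question of Fang, Ye, Zhang and Zhao, and solve the functional dual Minkowski problem for centered pairs of measures when $0<q<n$.

## 1. Introduction

Throughout, $u:\mathbb R^n\to(-\infty,\infty]$ is convex and lower semicontinuous, and $D=\operatorname{dom}u$ has non-empty interior. We write $u^*$ for the Legendre transform, $h_D$ for the support function of $D$, and $N_D$ for its outer unit normal. Let $\mathcal C_n$ be the class of such $u$ with $\int e^{-u}<\infty$; equivalently, $u\ge c|x|-C$ for some $c,C>0$. For $q>0$ put
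$$\mu_q(u)=\int e^{-u}|x|^{q-n}dx,$$
$$\mathcal M_u=(\nabla u)_\#\big(e^{-u}|x|^{q-n}dx\big),\qquad \mathcal S_u=(N_D)_\#\big(e^{-u}|x|^{q-n}\,\mathcal H^{n-1}|_{\partial D}\big).$$
The functional Wulff shapes generated by a function $\zeta$ are $u_t=(u^*+t\zeta)^*$. With $\rho_\zeta(\theta)=\lim_{s\to\infty}\zeta(s\theta)/s$, the expected variational formula is
$$\frac{d}{dt}\Big|_{t=0}\mu_q(u_t)=\int_{\mathbb R^n}\zeta\,d\mathcal M_u+\int_{S^{n-1}}\rho_\zeta\,d\mathcal S_u. \tag{1}$$

### Previous results

The subject begins with [CF] and [CK]. To my knowledge, the best results are the following.

* Ulivelli's main theorem [U] gives (1) when $D$ is compact, $\zeta$ and $\rho_\zeta$ are continuous, $\zeta-\rho_\zeta$ is bounded, and either $q=n$ or $0\in\operatorname{int}D$. It also allows additional weights.
* For $q=n$ and all $u\in\mathcal C_n$, Rotem [R] computed the right derivative for convex $\zeta$, and the two-sided derivative for bounded continuous $\zeta$. Falah and Rotem [FR] obtained the two-sided derivative when $\zeta$ is the support function of a convex body. They explicitly leave general continuous $\zeta$ untreated.
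* For $q\ne n$ and unbounded $D$, the right derivative is known when $0\in\operatorname{int}D$ and $\zeta=v^*$, where $\operatorname{dom}v$ is compact and contains $0$ [HLXZ, U]. For such $v$, and $u$ minimal at the origin, other functionals are treated in [FYZZ] and [BHL]. See [LY] for the Gaussian measure of epigraphs.

### New results

Let $\zeta:\mathbb R^n\to(-\infty,\infty]$ be any function. For $y\in\operatorname{dom}u^*$, and for $\theta\in S^{n-1}$ with $h_D(\theta)<\infty$, define
$$\underline\zeta(y)=\liminf\zeta(y')\quad\text{as } y'\to y,\ \ u^*(y')\to u^*(y),$$
$$\underline\rho(\theta)=\liminf\frac{\zeta(y')}{|y'|}\quad\text{as } |y'|\to\infty,\ \ \frac{y'}{|y'|}\to\theta,\ \ \frac{u^*(y')}{|y'|}\to h_D(\theta).$$
The value $y'=y$ is allowed in the first line. Define $\overline\zeta,\overline\rho$ in the same way with $\limsup$. These functions are Borel, being semicontinuous functions of $(y,u^*(y))$ or of $(\theta,h_D(\theta))$.

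Admissible sequences exist in the second line. Indeed, every proper lower semicontinuous convex $v$ satisfies [RW, 3.21 and 11.5]
$$\lim_{s\to\infty}v^*(y_0+s\theta)/s=h_{\operatorname{dom}v}(\theta)\qquad(y_0\in\operatorname{dom}v^*). \tag{2}$$

Put $\Lambda(y)=1+|y|+|u^*(y)|$ and consider the condition
$$\zeta\ge -C\Lambda\ \text{ on }\operatorname{dom}u^*,\ \text{ for some }C. \tag{G}$$

**Theorem 1.** *Let $u\in\mathcal C_n$, $q>0$, and let $\zeta:\mathbb R^n\to(-\infty,\infty]$ be arbitrary. Assume one of the following:*

* *(i) $q=n$, or $0\notin\partial D$;*
* *(ii) $n\ge2$ and $q>1$;*
* *(iii) $n\ge2$ and $\zeta$ is bounded below.*

*If (G) fails, then $u_t\equiv+\infty$ for all $t>0$. If (G) holds, then*
$$\lim_{t\downarrow0}\frac{\mu_q(u_t)-\mu_q(u)}t=\int_{\mathbb R^n}\underline\zeta\,d\mathcal M_u+\int_{S^{n-1}}\underline\rho\,d\mathcal S_u. \tag{3}$$
*The negative parts of both integrands are integrable, and the value $+\infty$ is allowed.*

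Thus for $q=n$, the setting of [U, Theorem 1.2], there is no restriction on $u\in\mathcal C_n$ or on $\zeta$. For $n\ge2$, the only case left out is $q\le1$, $0\in\partial D$, $\inf\zeta=-\infty$, and there (3) can fail (Section 4). For $n=1$ we leave out only $q\neq1$, $0\in\partial D$, where the weight at that boundary point is $0$ or $\infty$.

Following [FR], call $\zeta$ *cosmically continuous* if it is continuous and $\zeta(s\theta)/s$ converges to a finite limit uniformly in $\theta\in S^{n-1}$. This class strictly contains the class used in [U].

**Corollary 2.** *Let $u\in\mathcal C_n$ and assume (i) or (ii).*

*(a) For real-valued $\zeta$, the function $t\mapsto\mu_q(u_t)$ has a finite two-sided derivative at $0$ if and only if*
$$|\zeta|\le C\Lambda\text{ on }\operatorname{dom}u^*\text{ for some }C,\qquad \underline\zeta=\overline\zeta\ \ \mathcal M_u\text{-a.e.},\qquad \underline\rho=\overline\rho\ \ \mathcal S_u\text{-a.e.}$$
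*In particular, (1) holds for every cosmically continuous $\zeta$.*

*(b) If $\zeta=v^*$, where $v$ is any proper lower semicontinuous convex function, then the right derivative equals $\int v^*d\mathcal M_u+\int h_{\operatorname{dom}v}\,d\mathcal S_u$. If $n\ge2$ and $v(0)<\infty$, this holds without (i) or (ii).*

Next let $\mu$ be a measure on $\mathbb R^{n+1}$ with Borel density $\Psi(x,z)\ge0$, and write $\mu(u)=\mu(\operatorname{epi}u)$. Define $\mathcal M_u$ and $\mathcal S_u$ using the weights $\Psi(x,u(x))$ and $\int_{u(x)}^\infty\Psi(x,z)\,dz$, respectively. The previous setting is $\Psi=e^{-z}|x|^{q-n}$.

Let $K=\operatorname{epi}u$, fix $X_0=(x_0,z_0)\in\operatorname{int}K$, and put
$$K^s=X_0+s(K-X_0),\qquad H(y)=u^*(y)-x_0\cdot y+z_0 .$$
Only the values of $\zeta$ on $\operatorname{dom}u^*$ matter. The perturbations $\zeta=\pm H$ generate the dilates $K^{1\pm t}$.

**Theorem 3.** *Suppose that $\mu(K)<\infty$ and that $\Psi$ is finite and continuous at $\mathcal H^n$-almost every point of $\partial K$.*

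*(a) Formula (3) holds for $\mu$, with absolutely convergent integrals, for all $\zeta$ with $|\zeta|\le C\Lambda$ if and only if it does so for the two functions $\zeta=\pm H$. In that case (1) holds for $\mu$ and all cosmically continuous $\zeta$.*

*(b) This is the case if $u\in\mathcal C_n$ and both of the following hold.*

* *$\Psi(x,z)=\Psi_0(x,z)\,\omega(x)$, where $\Psi_0\ge0$ is continuous, and $\omega\ge0$ is locally integrable and continuous outside a compact null subset of $\operatorname{int}D$.*
* *For some $\varepsilon\in(0,\frac12)$ and some Borel $w\ge0$ with $\int^\infty w(z)\operatorname{vol}\{u\le z\}\,dz<\infty$, we have $\Psi(x,z)\le w(z)$ on $K^{1+\varepsilon}\setminus K^{1-\varepsilon}$ for large $z$.*

Part (b) has two immediate applications. In both, take $x_0=0$ if the weight is singular at the origin, so that the shell $K^{1+\varepsilon}\setminus K^{1-\varepsilon}$ stays away from $\{x=0\}$ at large heights.

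* The weighted theorems of [U] concern compact $D$ and $\Psi=\phi(z)\psi(x)|x|^{q-n}$, with $\phi,\psi$ continuous and $\phi$ integrable at $+\infty$. They follow with $w=C\phi$, and the hypothesis $\phi(z)\to0$ made there is unnecessary.
* Let $\Psi=e^{-z}\omega(x)$, where $\omega$ is locally integrable, continuous off the origin, and at most $e^{o(|x|)}$ at infinity. Then $w=Ce^{-z/2}$ works for every $u\in\mathcal C_n$ with $0\in\operatorname{int}D$. Whether this last assumption alone suffices for the variational formula is asked after Theorem 1.1 of [FYZZ].

Finally, we give an application.

**Theorem 4.** *Let $0<q<n$. Let $\mathcal M\neq0$ and $\mathcal S$ be finite Borel measures on $\mathbb R^n$ and $S^{n-1}$, not concentrated on a common linear hyperplane, with*
$$\int|y|\,d\mathcal M<\infty,\qquad \int y\,d\mathcal M+\int\theta\,d\mathcal S=0 .$$
*Then $(\mathcal M,\mathcal S)=(\mathcal M_u,\mathcal S_u)$ for some $u\in\mathcal C_n$ with $0\in\operatorname{int}D$.*

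For $q=n$ this is due to Falah and Rotem [FR]. For $q\ne n$, the results I know require even data. The paper [HLXZ] prescribes $\mathcal M_u$ alone. The paper [BHL] prescribes even pairs for $q=1,\dots,n-1$ and states that its method extends to all $q>0$. We do not claim that centering is necessary.

**Method and credit.** Treating epigraphs as Wulff shapes comes from [U]. Falah and Rotem read the two terms of (1) as one integral over $\partial K$, and suggested that a radial function could give a more general lemma. Differentiating radial functions is the method of [HLYZ], and Lemma 5 is a Danskin-type formula. The main new points are the envelopes adapted to $u$, the treatment of unbounded boundary velocities, and a covering argument near the singular axis.

## 2. The velocity of the boundary

In this section $\Psi$ is general, $\mu(K)<\infty$, and (G) holds. Points of $\mathbb R^{n+1}$ are written $X=(x,z)$, and $X^s=X_0+s(X-X_0)$. Balls are closed, and $a_\pm=\max(\pm a,0)$.

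Fix $r\in(0,1]$ with $B(X_0,r)\subset K$. Then
$$H(y)=\sup_{X\in K}(X-X_0)\cdot(y,-1)\ge r\sqrt{1+|y|^2},$$
so $H$ and $\Lambda$ are comparable on $\operatorname{dom}u^*$. For $y\in\operatorname{dom}u^*$ put
$$P(y)=\frac{(y,-1)}{H(y)},\qquad \ell_y(X)=(X-X_0)\cdot P(y),\qquad \beta(y)=\frac{\zeta(y)}{H(y)} .$$
We have $|P|\le1/r$, and (G) says that $\beta\ge-b$ for some $b>0$. From now on $0<t\le1/(2b)$.

By definition, $X\in\operatorname{epi}u_t$ if and only if $\ell_y(X)\le1+t\beta(y)$ for all $y\in\operatorname{dom}u^*$. Hence
$$\operatorname{epi}u_t=\{g_t\le1\},\qquad g_t(X)=\sup_y\frac{\ell_y(X)_+}{1+t\beta(y)},$$
where division by $+\infty$ gives $0$. Similarly, $g_0=\sup_y(\ell_y)_+$ is the gauge of $K$ about $X_0$, and $\partial K=\{g_0=1\}$. Each $g_t$ is $(2/r)$-Lipschitz, satisfies $g_t\le2g_0$, and satisfies $g_t(X^s)=s\,g_t(X)$ for $s\ge0$.

For $X\in\partial K$ define
$$a_t(X)=1-g_t(X),\qquad V(X)=\lim_{\varepsilon\downarrow0}\ \inf\{\beta(y):\ell_y(X)>1-\varepsilon\}\in[-b,\infty].$$

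**Lemma 5.** *The functions $a_t$ are $(2/r)$-Lipschitz and satisfy $-2bt\le a_t\le\min(1,tV)$. Moreover, $a_t/t\to V$ pointwise on $\partial K$ as $t\downarrow0$.*

*Proof.* On $\partial K$ we have $0\le g_t\le(1-bt)^{-1}\le1+2bt$. If $V(X)<\infty$, choose $y_k$ with $\ell_{y_k}(X)\to1$ and $\beta(y_k)\to V(X)$. This gives $g_t(X)\ge(1+tV(X))^{-1}\ge1-tV(X)$.

Now let $c<V(X)$ be real. Choose $\varepsilon\in(0,1)$ such that $\ell_y(X)>1-\varepsilon$ implies $\beta(y)>c$. For small $t$,
$$g_t(X)\le\max\Big\{\frac1{1+tc},\frac{1-\varepsilon}{1-tb}\Big\}=\frac1{1+tc}.$$
Thus $\liminf a_t(X)/t\ge c$. ∎

At $\mathcal H^n$-almost every $X\in\partial K$ there is a unique outer unit normal $N=(N',N_{n+1})$, and $N_{n+1}\le0$. Call such points *regular*. Define the cone measure on $\partial K$ by
$$d\kappa=(X-X_0)\cdot N\,d\mathcal H^n .$$

**Lemma 6.** *For each choice of sign,*
$$\int_{\partial K}V_\pm\Psi\,d\kappa=\int\underline\zeta_\pm\,d\mathcal M_u+\int\underline\rho_\pm\,d\mathcal S_u .$$

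*Proof.* Let $X$ be regular and put $\xi=N/((X-X_0)\cdot N)$. Suppose $\ell_{y_k}(X)\to1$. Every limit point $\xi'$ of the bounded sequence $P(y_k)$ satisfies $(Y-X_0)\cdot\xi'\le1$ for $Y\in K$, with equality at $Y=X$. Hence $\xi'=\xi$. Conversely, $P(y_k)\to\xi$ implies $\ell_{y_k}(X)\to1$. Therefore
$$V(X)=\liminf\beta(y')\quad\text{as }P(y')\to\xi .$$
Up to a null set, $\partial K$ consists of the graph of $u$ over $\operatorname{int}D$ and the wall $\{(x,z):x\in\partial D,\ z>u(x)\}$.

On the graph, let $y=\nabla u(x)$. Then $(X-X_0)\cdot(y,-1)=H(y)$, so $\xi=P(y)$ and $d\kappa=H(y)\,dx$. The convergence $P(y')\to P(y)$ means exactly that $y'\to y$ and $u^*(y')\to u^*(y)$. Thus $V=\underline\zeta(y)/H(y)$.

On the wall, let $\theta=N_D(x)$ and $h=h_D(\theta)-x_0\cdot\theta>0$. Then $\xi=(\theta,0)/h$ and $d\kappa=h\,d\mathcal H^{n-1}(x)\,dz$. The convergence $P(y')\to\xi$ means exactly that $|y'|\to\infty$, $y'/|y'|\to\theta$ and $H(y')/|y'|\to h$. Given the first two conditions, the third says that $u^*(y')/|y'|\to h_D(\theta)$. Thus $V=\underline\rho(\theta)/h$.

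Integrating over the two parts proves the lemma. ∎

At regular points, $\nabla g_0(X^s)=\xi$. The coarea formula therefore gives, for Borel $F\ge0$,
$$\int_{\{g_0>0\}}F=\int_{\partial K}\int_0^\infty F(X^s)\,s^n\,ds\,d\kappa(X). \tag{4}$$
The set $\{g_0=0\}$ lies in both $K$ and $\operatorname{epi}u_t$. With $\lambda_t=1/(1-a_t)\in(0,\infty]$, we obtain
$$\frac{\mu(u_t)-\mu(u)}t=\int_{\partial K}Q_t\,d\kappa,\qquad Q_t(X)=\frac1t\int_1^{\lambda_t(X)}\Psi(X^s)\,s^n\,ds . \tag{5}$$
The integral is well defined because $\int(Q_t)_-\,d\kappa\le\mu(K)/t$.

By Lemma 5, $(\lambda_t-1)/t\to V$. Hence
$$Q_t(X)\to V(X)\Psi(X) \tag{6}$$
whenever $\Psi$ is finite and continuous at $X$, and either $V(X)<\infty$ or $\Psi(X)>0$. It remains to pass to the limit under the integral in (5).

## 3. Proof of Theorem 1

Suppose $u_t(x)\le z<\infty$ for some $t>0$. Then $t\zeta(y)\ge x\cdot y-z-u^*(y)$ on $\operatorname{dom}u^*$, so (G) holds. This proves the first assertion. Now assume (G), and let $\Psi=e^{-z}|x|^{q-n}$.

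We make three reductions.

* If $q=n$, translate $u$ so that $0\in\operatorname{int}D$. This changes neither side of (3).
* Whenever $0\in\operatorname{int}D$, choose $x_0=0$.
* In case (iii), assume $\zeta\ge0$. Adding a constant $c$ to $\zeta$ multiplies $\mu_q(u_t)$ by $e^{ct}$, and adds $c\mu_q(u)$ to both sides of (3).

The set $\partial K\cap\{x=0\}$ is now $\mathcal H^n$-null in every case, so (6) holds almost everywhere. By (5) and Lemma 6, it suffices to prove that $\int(Q_t)_\pm\,d\kappa\to\int V_\pm\Psi\,d\kappa$, with a finite limit for the minus sign. The constants $c,C>0$ below do not depend on $t$.

Put $\gamma=z_0-\min u>0$. Monotonicity of the surface area of convex bodies, and the inequality $N_{n+1}\le0$, give respectively
$$\mathcal H^n(\partial K\cap B(Y,R))\le CR^n,\qquad r\le(X-X_0)\cdot N\le|x-x_0|+\gamma . \tag{7}$$
Substitute $s=1/(1-a)$ in (5). Since $X^s=\big(s(x-ax_0),\,z+(s-1)(z-z_0)\big)$, we get
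$$Q_t(X)=\frac{e^{-z}}t\int_0^{a_t(X)}k(a,z)\,|x-ax_0|^{q-n}\,da,\qquad k(a,z)=s^{q+2}e^{-(s-1)(z-z_0)} . \tag{8}$$

### Step 1. Negative parts

In case (iii) we have $a_t\ge0$ and $V\ge0$, so there is nothing to prove. Assume (i) or (ii).

In case (ii) we need a tube estimate. Let $|p|\le1$ and $0<R\le1$. Cover $K\cap\{|x-p|\le R\}$ by balls of radius $2R$ centered at $(p,\min u+jR)$, $j\ge0$. Then (7) gives $\int_{\{|x-p|\le R\}}e^{-z/2}d\kappa\le CR^{n-1}$. Since $q>1$ and $n\geq2$, summing over dyadic annuli yields
$$\int_{\{|x-p|\le R\}}|x-p|^{q-n}e^{-z/2}\,d\kappa\le CR^{q-1}. \tag{9}$$

In both cases, $|x|^{q-n}e^{-z/2}$ is $\kappa$-integrable. Away from $\{x=0\}$, this follows from (7) and the bound $z\ge c|X|-C$ on $K$. Near $\{x=0\}$, it follows from (9) in case (ii). In case (i), that part of $\partial K$ is either empty or a Lipschitz graph over a ball, and $q>0$ suffices.

For $-1\le a\le0$ we have $s\in[\frac12,1]$, so $e^{-z}k(a,z)\le Ce^{-z/2}$ on $K$. Hence
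$$(Q_t)_-\le\frac{Ce^{-z/2}}t\int_{-2bt}^0|x-ax_0|^{q-n}\,da .$$
On $\{|x|\ge4bt|x_0|\}$ this is at most $C|x|^{q-n}e^{-z/2}$, and dominated convergence applies. In case (i), the rest of $\partial K$ is empty for small $t$. In case (ii), it contributes $O(t^{q-1})$, by Fubini's theorem and (9) with $p=ax_0$ and $R=6bt|x_0|$. Therefore
$$\int(Q_t)_-\,d\kappa\to\int V_-\Psi\,d\kappa<\infty .$$

### Step 2. Positive parts away from the axis

If $\int V_+\Psi\,d\kappa=\infty$, Fatou's lemma finishes the proof. So suppose this integral is finite. Then $V<\infty$ almost everywhere. Hence $a_t\to0$ almost everywhere, and in particular on a dense subset of $\partial K$.

The $a_t$ are uniformly Lipschitz, so $a_t\to0$ uniformly on the compact set $\partial K\cap\{z\le z_0+1\}$. Take $t$ so small that $a_t\le\frac12$ there. For $z\ge z_0+1$ and $s\ge1$ we have $k\le s^{q+2}e^{1-s}\le C$. It follows that $k(a,z)\le C$ for all $X\in\partial K$ and $0\le a<a_t(X)$. Thus
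$$(Q_t)_+\le\frac{Ce^{-z}}t\int_0^{(a_t)_+}|x-ax_0|^{q-n}\,da . \tag{10}$$

Let
$$E_t=\{X\in\partial K:\ |x|<2|x_0|\,a_t(X)\}.$$
Outside $E_t$, the quantities $|x-ax_0|$ and $|x|$ in (10) are comparable. Since $a_t\le tV$, we get $(Q_t)_+\le CV_+\Psi$ there. Almost every $X$ lies outside $E_t$ for small $t$. By dominated convergence,
$$\int_{\partial K\setminus E_t}(Q_t)_+\,d\kappa\to\int V_+\Psi\,d\kappa .$$

If $x_0=0$, then $E_t$ is empty and the proof is complete. This covers $q=n$ and $0\in\operatorname{int}D$. In the remaining cases, either $n\ge2$ or $0\notin\overline D$.

### Step 3. Two local estimates

Put $\eta=r/20$.

**Lemma 7.** *Let $0<A\le1$, and let $Y=(x_Y,z_Y)\in\partial K$ satisfy $|x_Y|\le2|x_0|A$. With constants independent of $Y$ and $A$,*
$$\int_{\partial K\cap B(Y,A)}\int_0^{\min(2A,1)}|x-ax_0|^{q-n}\,da\,d\mathcal H^n\le CA^{q+1}, \tag{11}$$
$$\int_{\partial K\cap B(Y,\eta A)}|x|^{q-n}\,d\mathcal H^n\ge cA^q . \tag{12}$$

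*Proof of (11).* If $q\ge n$, the integrand is at most $CA^{q-n}$, and (7) applies. Let $q<n$. The pairs $(X,a)$ with $|x-ax_0|\ge r/2$ contribute at most $CA^{n+1}\le CA^{q+1}$. For the other pairs, with $X$ regular,
$$\begin{aligned}r\le(X-X_0)\cdot N&=(x-ax_0)\cdot N'-(1-a)\,x_0\cdot N'+(z-z_0)N_{n+1}\\&\le \tfrac r2+|x_0\cdot N'|+\gamma|N_{n+1}| .\end{aligned}$$
So the two fixed vectors $W_\pm=(-x_0,\pm\gamma)$ satisfy $|W_+\cdot N|+|W_-\cdot N|\ge r/2$ at these pairs.

The map $(X,a)\mapsto X+aW_\pm$ on $\partial K\times\mathbb R$ has Jacobian $|W_\pm\cdot N|$. Where this Jacobian is non-zero, the map is at most two-to-one, because a line crosses $\partial K$ transversally at most twice. Its first $n$ coordinates are $x-ax_0$, and it sends the region of integration into a set $\{|x|\le CA,\ |z-z_Y|\le CA\}$. By the area formula, the remaining pairs contribute at most
$$CA\int_{|x|\le CA}|x|^{q-n}dx\le CA^{q+1}.$$

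*Proof of (12).* We first show that
$$\mathcal H^n(\partial K\cap B(Y,R))\ge cR^n\qquad(0<R\le1). \tag{13}$$
The set $K$ contains the ball of radius $r$ centered at $(x_0,\max(z_0,z_Y))$. This center is within distance $3|x_0|+\gamma$ of $Y$. Shrinking the ball towards $Y$, we find a ball of radius $cR$ inside $K\cap B(Y,R/2)$.

Let $\nu$ be an outer unit normal at $Y$. From each point of the small ball, the ray in direction $\nu$ meets $\partial K$ within distance $R/2$. So the projection of $\partial K\cap B(Y,R)$ to $\nu^\perp$ contains an $n$-ball of radius $cR$. This proves (13).

If $q\le n$, then (12) follows because $|x|\le CA$ on $B(Y,\eta A)$. If $q>n$ and $0\notin\overline D$, it follows because $|x|\ge c\ge cA$ on $K$.

Finally, let $q>n\ge2$. The set $B(Y,\eta A)\cap\{|x|\le\delta A\}$ is covered by $C/\delta$ balls of radius $2\delta A$. By (7), it meets $\partial K$ in measure at most $C\delta^{n-1}A^n$. For a small fixed $\delta$, this is at most half of the lower bound (13) with $R=\eta A$. On the remainder, $|x|\ge\delta A$, and (12) follows. ∎

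### Step 4. The set $E_t$ is negligible

Apply Vitali's covering lemma to the balls $B(Y,\eta a_t(Y))$, $Y\in E_t$. We obtain countably many disjoint balls $B_i=B(Y_i,\eta A_i)$, with $A_i=a_t(Y_i)\in(0,1]$, whose fivefold enlargements $5B_i$ cover $E_t$. Let $z_i$ be the height of $Y_i$.

Since $a_t$ is $(2/r)$-Lipschitz, on $\partial K\cap5B_i$ we have
$$A_i/2\le a_t\le\min(2A_i,1),\qquad |x|\le C_1a_t,$$
with $C_1=4|x_0|+2$. On the same set, $e^{-z}$ is comparable to $e^{-z_i}$, and $\kappa$ is comparable to $\mathcal H^n$ by (7). Using (10), (11), (12) and $a_t\le tV$ in turn, we get
$$\begin{aligned}\int_{E_t}(Q_t)_+\,d\kappa&\le\frac Ct\sum_ie^{-z_i}A_i^{q+1}\le\frac Ct\sum_i\int_{\partial K\cap B_i}a_t\Psi\,d\kappa\\&\le C\int_{\{|x|\le C_1a_t\}}V_+\Psi\,d\kappa .\end{aligned}$$
Almost everywhere, $a_t\to0$ and $x\ne0$. The last integral therefore tends to $0$ by dominated convergence. This proves Theorem 1. ∎

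## 4. Proof of Corollary 2, and sharpness

**Part (a).** If $\zeta$ or $-\zeta$ violates (G), then $\mu_q(u_t)=0$ on one side of $t=0$, so there is no finite derivative.

Otherwise, apply Theorem 1 to $\zeta$ and to $-\zeta$. The right derivative is (3), and the left derivative is $\int\overline\zeta\,d\mathcal M_u+\int\overline\rho\,d\mathcal S_u$. The negative parts of $\underline\zeta,\underline\rho$ and the positive parts of $\overline\zeta,\overline\rho$ are integrable. Since $\underline\zeta\le\overline\zeta$ and $\underline\rho\le\overline\rho$, all four functions are integrable, and the criterion follows.

A cosmically continuous $\zeta$ has at most linear growth, and satisfies $\underline\zeta=\overline\zeta=\zeta$ and $\underline\rho=\overline\rho=\rho_\zeta$. So (1) holds for it.

**Part (b).** For $x\in\operatorname{dom}v$ we have $v^*(y)\ge x\cdot y-v(x)$. This gives (G) and $\underline\rho\ge h_{\operatorname{dom}v}$. It also shows that $v^*$ is bounded below if $v(0)<\infty$. Lower semicontinuity gives $\underline\zeta=v^*$.

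If some $y_0$ lies in $\operatorname{dom}u^*\cap\operatorname{dom}v^*$, then (2), applied to $u$ and $v$, gives $\underline\rho\le h_{\operatorname{dom}v}$. If there is no such $y_0$, then $v^*=\infty$ holds $\mathcal M_u$-almost everywhere, and both sides of the formula equal $+\infty$. ∎

**Example 1: the approach region must depend on $u$.** Let $q=n=2$. Let $u(x)=x_2^2/2$ for $|x_1|\le1$, and $u=\infty$ otherwise. Then
$$u^*(y)=|y_1|+y_2^2/2,\qquad \mathcal S_u=\sqrt{2\pi}\,(\delta_{e_1}+\delta_{-e_1}).$$
The admissible sequences for $\pm e_1$ are those with $y_1\to\pm\infty$ and $y_2^2/|y_1|\to0$. Consider
$$\zeta_1=-|y_1|\min(1,|y_2|),\qquad \zeta_2=-\min(|y_1|,y_2^2).$$
Both vanish on the support of $\mathcal M_u$. For both, $\zeta_i(y)/|y|$ has radial limit $0$ in the directions $\pm e_1$, and lower limit $-1$ as $|y|\to\infty$ with $y/|y|\to\pm e_1$. Yet by (3) the right derivatives are $-2\sqrt{2\pi}$ and $0$. So neither of these two usual recession functions determines the boundary term.

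**Example 2: a Lipschitz perturbation with no derivative.** For $\zeta(y)=|y|\sin\log(1+|y|)$, we have $\underline\rho=-1$ and $\overline\rho=1$ by (2). Under (i) or (ii), the left derivative exceeds the right derivative by $2\mathcal S_u(S^{n-1})$.

**Example 3: the threshold $q>1$ is sharp.** Let $n\ge2$ and $0<q\le1$. Let $u=0$ on $[0,1]^n$ and $u=\infty$ elsewhere, and take $\zeta(y)=-\min_i(y_i)_-$. This function is continuous, $1$-homogeneous, and zero at $0$ and at all $\pm e_i$. So the right side of (3) is $0$.

On the other hand, $u_t\ge u$ for $t>0$. Testing with $y=-s(1,\dots,1)$ and $s\to\infty$ shows that $u_t=\infty$ on $\{\sum x_i<t\}$. Thus $\mu_q(u_t)\le\mu_q(u)-ct^q$ for small $t$, and (3) fails.

## 5. Proof of Theorem 3

**Part (a).** For $\zeta=\pm H$ we have $\operatorname{epi}u_t=K^{1\pm t}$ and $V\equiv\pm1$. By Lemma 6, formula (3) for these two functions implies
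$$\lim_{\tau\downarrow0}\frac{\mu(K^{1+\tau}\setminus K^{1-\tau})}{2\tau}=\int_{\partial K}\Psi\,d\kappa<\infty . \tag{14}$$
We show that (14) implies (3) whenever $|\zeta|\le C\Lambda$, that is, whenever $|\beta|\le b$ for some $b$. In this case $|V|\le b$ and $|\lambda_t-1|\le bt$. Therefore
$$|Q_t(X)|\le R_t(X):=\frac1t\int_{1-bt}^{1+bt}\Psi(X^s)\,s^n\,ds .$$
We have $R_t\to2b\Psi$ almost everywhere. By (4) and (14), also $\int R_t\,d\kappa\to2b\int\Psi\,d\kappa$. The generalized dominated convergence theorem and (6) give $\int Q_t\,d\kappa\to\int V\Psi\,d\kappa$, which is (3).

For cosmically continuous $\zeta$, applying this to $\pm\zeta$ gives (1).

**Part (b).** We verify (14), which is additive in $\Psi$. After a vertical translation, assume $z_0=0$. Choose a continuous $\chi:\mathbb R^n\to[0,1]$, compactly supported in $\operatorname{int}D$ and equal to $1$ near the exceptional set of $\omega$. Write $\Psi=\chi\Psi+\Psi_1$, where $\Psi_1=(1-\chi)\Psi$ is continuous.

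*The density $\chi\Psi$.* The set $K^s$ is the epigraph of $u^{(s)}(x)=s\,u(x_0+(x-x_0)/s)$. This function is Lipschitz in $s$ near $1$, uniformly for $x\in\operatorname{supp}\chi$. Its $s$-derivative at $s=1$ is $-H(\nabla u(x))$ for almost every $x$. Since $\chi\omega\in L^1$, dominated convergence gives
$$\frac1{2\tau}\int\chi\omega\int_{u^{(1+\tau)}(x)}^{u^{(1-\tau)}(x)}\Psi_0\,dz\,dx\ \to\ \int\chi(x)\Psi(x,u(x))H(\nabla u(x))\,dx .$$
The limit is finite and equals $\int\chi\Psi\,d\kappa$.

*The density $\Psi_1$.* By (4), it suffices to show that $s\mapsto\int\Psi_1(X^s)\,d\kappa$ is finite and continuous at $s=1$. The integral over the compact set $\partial K\cap\{z\le Z\}$ is continuous in $s$, so we only need a uniform bound on the tail.

Let $\sigma(z)=\operatorname{vol}\{u\le z\}$. For $z>0$ we have $(X-X_0)\cdot N\le(x-x_0)\cdot N'$. Apply the divergence theorem to the field $(x-x_0,0)$ on $K\cap\{z_1\le z\le z_2\}$. It gives
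$$\kappa(\{z_1<z<z_2\})\le n\int_{z_1}^{z_2}\sigma(z)\,dz\qquad(0<z_1<z_2).$$
Convexity and $u(x_0)\le0$ give $\sigma(2z)\le2^n\sigma(z)$. Hence, for $|s-1|<\varepsilon$ and large $Z$,
$$\int_{\{z>Z\}}\Psi_1(X^s)\,d\kappa\le n\int_Z^\infty w(sz)\sigma(z)\,dz\le2^{n+1}n\int_{Z/2}^\infty w(z)\sigma(z)\,dz .$$
The right side tends to $0$ as $Z\to\infty$. ∎

## 6. Proof of Theorem 4

We follow the variational scheme of [CK, FR]. The additional point is that a minimizer automatically has the origin in the interior of its domain.

Let $m=\mathcal M(\mathbb R^n)$. On $\mathcal C_n$ define
$$L(u)=\int u^*d\mathcal M+\int h_{\operatorname{dom}u}\,d\mathcal S,\qquad F(u)=L(u)-m\log\mu_q(u).$$
Both take values in $(-\infty,\infty]$, and both are finite when $\operatorname{dom}u$ is bounded. The centering condition makes $L$ invariant under translations of $u$. Adding a constant to $u$ does not change $F$.

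**A minimizer exists.** Centering and the hyperplane condition imply
$$c_0=\min_{|e|=1}\Big[\int(e\cdot y)_+\,d\mathcal M+\int(e\cdot\theta)_+\,d\mathcal S\Big]>0 .$$
Let $(u_k)$ be a minimizing sequence with $\min u_k=u_k(p_k)=0$. Put $v_k=u_k(\cdot+p_k)$ and $L_k=L(u_k)=L(v_k)\ge0$. For $x\in\operatorname{dom}v_k$,
$$v_k^*(y)\ge(x\cdot y)_+-v_k(x),\qquad h_{\operatorname{dom}v_k}(\theta)\ge(x\cdot\theta)_+ .$$
Integrating gives $L_k\ge c_0|x|-m\,v_k(x)$, and hence
$$u_k(x)\ge(c_0|x-p_k|-L_k)_+/m. \tag{15}$$
Since $0<q<n$, this yields $\mu_q(u_k)\le C(1+L_k)^n$. As $F(u_k)$ is bounded above, $L_k$ is bounded and $\mu_q(u_k)\ge c>0$. The points $p_k$ are bounded too, since otherwise (15) and $q<n$ would force $\mu_q(u_k)\to0$ along a subsequence. Therefore $u_k\ge c|x|-C$ uniformly in $k$.

By [RW, Theorem 7.6], a subsequence epi-converges to a lower semicontinuous convex function $u\ge c|x|-C$. This means that $\liminf u_k(x_k)\ge u(x)$ whenever $x_k\to x$, and that $u_k(x_k)\to u(x)$ for some such sequence.

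The first property and the reverse Fatou lemma give $\mu_q(u)\ge\limsup\mu_q(u_k)>0$, so $u\in\mathcal C_n$. The second gives $u^*\le\liminf u_k^*$ and $h_{\operatorname{dom}u}\le\liminf h_{\operatorname{dom}u_k}$. Both $u_k^*(y)$ and $h_{\operatorname{dom}u_k}(y)$ are at least $p_k\cdot y$, so Fatou's lemma gives $L(u)\le\liminf L_k$. Thus $u$ minimizes $F$. Add a constant so that $\mu_q(u)=m$.

**The origin is interior.** Since $L$ is translation invariant, the function
$$J(p)=\int|x|^{q-n}e^{-u(x+p)}dx$$
is maximal at $p=0$.

The cone $\Gamma=\{e:\ e\cdot x\ge0\text{ for all }x\in D\}$ meets $\operatorname{int}D$. Otherwise, separation would give $e\ne0$ whose scalar products are non-negative on $D$ and non-positive on $\Gamma$. Then $e\in\Gamma$ and $e\cdot e\le0$, which is absurd. Pick $p\in\Gamma\cap\operatorname{int}D$. We show that $p=0$.

Suppose $p\neq0$. Split the weight as $k_1+k_2$, where $k_1=\min(|x|^{q-n},\delta^{q-n})$, and write $J=J_1+J_2$ accordingly. Since $k_1$ is Lipschitz,
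$$\frac d{d\tau}\Big|_{\tau=0}J_1(\tau p)=(n-q)\int_{|x|>\delta}(p\cdot x)\,|x|^{q-n-2}e^{-u}\,dx\ge c_1>0$$
for all small $\delta$, with $c_1$ independent of $\delta$.

The function $k_2\geq0$ is supported in $\{|x|\le\delta\}$, and $u$ is bounded near $p$. So for small $\delta$, $|x|\le\delta$ and $0<\tau<1$,
$$u(x+\tau p)\le(1-\tau)u(x)+\tau u(x+p)\le u(x)+C\tau .$$
Hence $J_2(\tau p)\ge e^{-C\tau}J_2(0)\ge J_2(0)-C'\delta^q\tau$, with $C'$ independent of $\delta$. Choose $\delta$ with $C'\delta^q<c_1$. Then $J(\tau p)>J(0)$ for small $\tau>0$, a contradiction. Therefore $0\in\operatorname{int}D$.

**The Euler–Lagrange equation.** Let $\zeta$ be cosmically continuous. Corollary 2(a) applies, so (1) holds, and $\mu_q(u_t)>0$ for small $|t|$. Also, $u^*+t\zeta$ is bounded above near $0$, so $u_t\ge c|x|-C$. Thus $u_t\in\mathcal C_n$ for small $|t|$.

We have $u_t^*\le u^*+t\zeta$. By (2), it follows that $h_{\operatorname{dom}u_t}\le h_D+t\rho_\zeta$. Minimality now gives
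$$0\le F(u_t)-F(u)\le t\Big[\int\zeta\,d\mathcal M+\int\rho_\zeta\,d\mathcal S\Big]-m\log\frac{\mu_q(u_t)}m .$$
The right side vanishes at $t=0$ and is differentiable there, so its derivative is zero. By (1),
$$\int\zeta\,d\mathcal M+\int\rho_\zeta\,d\mathcal S=\int\zeta\,d\mathcal M_u+\int\rho_\zeta\,d\mathcal S_u .$$
Compactly supported $\zeta$ give $\mathcal M=\mathcal M_u$. Continuous $1$-homogeneous $\zeta$ then give $\mathcal S=\mathcal S_u$. ∎
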